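\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ba}{ba}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\non}{non}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\setlist[enumerate]{label=\textnormal{\alph*)}}

\title[Orlicz spaces without continuity at the origin]
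{The dual of a non-separably valued Orlicz space without continuity at the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruf represented the dual of the Orlicz space generated by an even convex integrand $\varphi\colon\Om\times X\to[0,\infty]$ that is continuous at the origin of the Banach space $X$, and asked for the dual when continuity fails. We answer this for arbitrary $X$ and arbitrary measures. The absolutely continuous part of the dual is isometric, through integration, to a space of measurable linear integrands if and only if, for each closed separable subspace $W$, almost none of the Banach spaces $W\cap\lin\dom\varphi(\om,\cdot)$ contains $\ell_1(\cc)$. Otherwise pointwise densities still exist on every countable set of functions. For Lebesgue measure and separable $X$, their existence on the whole space is then independent of ZFC. We also compute conjugates of integral functionals and characterize reflexivity without assuming continuity, finiteness or dualizability of the integrand.
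\end{abstract}

\maketitle

\section{Introduction}

We study the dual of the Orlicz space $L_\varphi(\mu)$ of strongly measurable functions with values in an arbitrary Banach space $X$, normed by
$$
\|u\|_\varphi=\inf\Big\{\alpha>0 \Bigm| \int\varphi\big(\om,\alpha^{-1}u(\om)\big)\,d\mu(\om)\le1\Big\}.
$$
The functions $\varphi_\om=\varphi(\om,\cdot)$ are even, convex, lower semicontinuous and coercive, and they vanish at the origin. They need not have a point of continuity. This is the usual situation when $\varphi$ measures more regularity than the norm of $X$ does. Examples on $X=L_2(0,1)$ are $\|x\|_{H^{s(\om)}}^2$, $\|x\|_{BV}^2$ and $\|x\|_\infty^2$.

For integrands continuous at the origin, the duality theory goes back to Kozek \cite{Ko} and Giner \cite{Gi}, who treated separable $X'$. Ruf \cite[Thms.~6.3, 6.4]{Ruf} removed all restrictions on $X$. He split the dual into an absolutely continuous part $A_{\varphi^*}(\mu)$ and two singular parts and, for measures without atoms of infinite measure, identified $A_{\varphi^*}(\mu)$ with a space of weak* measurable $X'$-valued functions. His proof embeds $L_\infty(\mu;X)$ into $L_\varphi(\mu)$ outside a small set, which requires continuity at the origin. The problem of finding the dual without continuity is posed in \cite[\S1]{Ruf} and again in \cite[\S1.1]{Ruf2}.

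The answer depends on the \emph{fibres} $X_\om=\lin\dom\varphi_\om$, which are Banach spaces with unit balls $\{\varphi_\om\le1\}$. They can be non-separable when $X$ is separable. Even for an autonomous integrand, one cannot in general take the fibre as a new range space: for $\varphi=\|\cdot\|_\infty^2$ on $L_2(0,1)$, the curve $t\mapsto\chi_{(0,t)}$ belongs to $L_\varphi$ but is not strongly measurable in $L_\infty(0,1)$. We call $\varphi$ \emph{tame} if, for every closed separable subspace $W$, the space $X_\om\cap W$ contains no copy of $\ell_1(\cc)$ for almost every $\om$ in each $\sigma$-finite set. Here $\cc$ is the cardinality of $\R$. Our main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:main}
A_{\varphi^*}(\mu)=V_{\varphi^*}(\mu)\quad\Longleftrightarrow\quad\varphi\text{ is tame},
\end{equation}
where $V_{\varphi^*}(\mu)$ consists of measurable integrands $v(\om,x)$ that are linear along the fibres and act by $u\mapsto\int v(\om,u(\om))\,d\mu$. The identification is isometric for an explicit Amemiya norm, and $\mu$ is arbitrary. Integrands continuous at the origin are tame, and so are all integrands with separable or reflexive fibres.

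Three further results complete the answer. First, $X'$-valued functions suffice to represent $A_{\varphi^*}(\mu)$ exactly when almost all the spaces $X_\om\cap W$ are closed in $X$. This contains the representation in \cite{Ruf} and determines how far it extends. Second, for every $\varphi$, each absolutely continuous functional has a density $\om\mapsto w(\om)\in X_\om'$ on any prescribed set of at most $\aleph_1$ functions. Third, that restriction cannot be removed. If $X$ is separable and $\varphi$ is not tame, then for Lebesgue measure the existence of densities on the whole space is independent of ZFC, and for a larger product measure it is false. In particular, ZFC does not decide whether every functional on the space of weak* measurable, square integrable $BV$-valued curves has a pointwise density.

Apart from \cite{Ruf}, the closest results known to us concern Banach bundles over $\sigma$-finite measures. Lu\v{c}i\'c, Pasqualetto and Vojnovi\'c \cite{LPV} describe the dual of the $L_p$-sections of a bundle of closed subspaces of $X$. Gigli, Lu\v{c}i\'c and Pasqualetto \cite{GLP} describe duals of general normed modules by sections of fibres that are constructed from the module, for instance by a lifting. Our negative results show that such fibres cannot always be replaced by the given spaces $X_\om$. The role of $\ell_1$ for a single Banach space is classical \cite{OR,Ros,BFT,GT}. To pass from single fibres to $L_\varphi(\mu)$, we show that tameness forces functionals to have many points of continuity for convergence in measure, and that a local operator with this property has a measurable integrand.

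\medskip
\emph{Open and follow-up questions}: The question in \cite{Ruf} about non-even integrands is not treated here. We also do not know the exact set theoretic strength of the statement (D) in Theorem~\ref{thm:indep} for Lebesgue measure.

\medskip
\emph{Structure of the paper}: \S\ref{sec:L} introduces the spaces, their fibres and tameness. \S\ref{sec:local} contains the two steps just mentioned. In \S\ref{sec:dual} we decompose the dual, prove \eqref{eq:main} and compute conjugates and subdifferentials of integral functionals. The three further results are Theorems \ref{thm:closed}, \ref{thm:dens} and \ref{thm:indep}. Theorem~\ref{thm:refl} characterizes reflexivity. The appendix supplies the facts we need on functions of the first Baire class.

\medskip
\emph{Remark on notation}: The measure space $(\Om,\cA,\mu)$ is complete, which is no restriction for Orlicz spaces \cite[\S3.2]{Ruf}. As in \cite{Ruf}, we write $\cA_f$ and $\cA_\sigma$ for the sets of finite and of $\sigma$-finite measure, and $\cA_{a\sigma}$ for the unions of a $\sigma$-finite set with countably many atoms. Banach spaces are real. The family of closed separable linear subspaces of $X$ is $\cS(X)$. Strongly measurable means measurable with separable range. A function on $E\times X^k$ is \emph{separably measurable} if its restriction to $E\times W^k$ is $\cA\otimes\cB(W^k)$-measurable for each $W\in\cS(X)$; a set is separably measurable if its indicator is. A function on $\Om\times X$ is \emph{integrally separably measurable} if it is separably measurable on $E\times X$ for all $E\in\cA_{a\sigma}$. To \emph{paste} $w$ into $u$ on $E$ is to form $w\chi_E+u\chi_{\Om\setminus E}$. The Cantor space $\Delta=\{-1,1\}^\N$ carries the fair product probability $\pi$.

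Two standard facts are used throughout. An upward directed family in $L_1(\mu)$ whose integrals are bounded above has a least upper bound, which is the limit of an increasing sequence from the family. The \emph{selection theorem} \cite[Thms.~III.22, III.23]{CV} states that, for $\Sigma\in\cA_\sigma$, a Suslin space $Z$ and an $\cA\otimes\cB(Z)$-measurable set $G\subset\Sigma\times Z$, the projection of $G$ to $\Sigma$ is measurable, and on it there is a sequence of measurable selections that is dense in each section of $G$. For $W\in\cS(X)$, the dual $W'$ is Suslin in the weak* topology.

\section{Orlicz spaces}\label{sec:L}

In this section we define our integrands and show how statements about all functions in $L_\varphi(\mu)$ pass to the fibres. We then extract measurable copies of $\ell_1(\cc)$ from integrands that are not tame.

\subsection{Generator integrands and basic properties}

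\begin{definition}[Young integrand]
An integrally separably measurable function $\varphi\colon\Om\times X\to[0,\infty]$ is a \emph{Young integrand} if each $\varphi_\om$ is even, convex and lower semicontinuous, $\varphi_\om(0)=0$, and $\varphi_\om(x)\to\infty$ as $\|x\|\to\infty$.
\end{definition}

Up to modification on a null set, the Orlicz integrands of \cite{Ruf} are the Young integrands that are continuous at the origin. From now on $\varphi$ is a Young integrand.

The set $B_\om=\{\varphi_\om\le1\}$ is closed, bounded and absolutely convex. Its Minkowski functional $|\cdot|_\om$ is integrally separably measurable, and convexity gives $|x|_\om\le1+\varphi_\om(x)$. Thus $X_\om=\{x\mid |x|_\om<\infty\}=\lin\dom\varphi_\om$ is a Banach space with closed unit ball $B_\om$, continuously embedded in $X$. For $W\in\cS(X)$ we give
$$
W_\om=X_\om\cap W
$$
the norm $|\cdot|_\om$. It is a closed subspace of $X_\om$.

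For strongly measurable $u$ put $I_\varphi(u)=\sup_{E\in\cA_{a\sigma}}\int_E\varphi_\om(u(\om))\,d\mu$. This is the exhausting integral of \cite{Ruf}, and the ordinary integral if $\mu$ is $\sigma$-finite. The space $L_\varphi=L_\varphi(\mu)$ is the normed space with closed unit ball $\{I_\varphi\le1\}$, functions at distance zero being identified. It is complete by \cite[Thm.~3.1]{Ruf} and the remark following that theorem. We have $\|u\|_\varphi\le1+I_\varphi(u)$, and $\|gu\|_\varphi\le\|g\|_\infty\|u\|_\varphi$ for bounded measurable scalar $g$.

For $F\in\cA_f$ let $K(F)$ be the set of classes of strongly measurable $u$ that vanish off $F$ and satisfy $u(\om)\in B_\om$ a.e. It is complete in the metric $d(u,w)=\int_F\min\{1,\|u-w\|\}\,d\mu$ of convergence in measure. With $N_F(u)=\int_F|u(\om)|_\om\,d\mu$, the inequalities above give
\begin{equation}\label{eq:emb}
\|u\|_\varphi\le1+\mu(F)\ \text{ on }K(F),\qquad N_F(u)\le(1+\mu(F))\|u\|_\varphi\ \text{ on }L_\varphi.
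\end{equation}
In particular, each $u\in L_\varphi$ satisfies $u(\om)\in X_\om$ a.e.\ on every $\sigma$-finite set.

The space $L_\varphi$ need not be almost decomposable, so the interchange criterion \cite[Thm.~2.1]{Ruf} does not apply directly. The following substitute suffices.

\begin{lemma}\label{lem:test}
Let $\Sigma\in\cA_\sigma$ and let $g\colon\Sigma\times X^k\to[-\infty,\infty]$ be separably measurable. Suppose that $g(\om,u_1(\om),\dots,u_k(\om))\le0$ a.e.\ on $\Sigma$ for all $u_1,\dots,u_k\in L_\varphi$. Then for each $W\in\cS(X)$ and a.e.\ $\om\in\Sigma$ we have $g(\om,\cdot)\le0$ on $W_\om^k$.
\end{lemma}

\begin{proof}
Otherwise the selection theorem gives $F\subset\Sigma$ of finite positive measure and measurable $u_i\colon F\to W$ with $u_i(\om)\in X_\om$ and $g(\om,u_1(\om),\dots,u_k(\om))>0$. Shrink $F$ so that the functions $|u_i(\om)|_\om$ are bounded. Extended by zero, the $u_i$ belong to $L_\varphi$ by \eqref{eq:emb}, a contradiction.
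\end{proof}

\subsection{Tame and wild integrands}

\begin{definition}[tame integrand]
The integrand $\varphi$ is \emph{tame} if, for all $\Sigma\in\cA_\sigma$ and $W\in\cS(X)$, the space $W_\om$ has no subspace isomorphic to $\ell_1(\cc)$ for a.e.\ $\om\in\Sigma$. Otherwise it is \emph{wild}.
\end{definition}

If $\varphi_\om$ is continuous at the origin, then $W_\om=W$ with an equivalent norm, so $W_\om$ is separable. The first example of the introduction is tame and the other two are wild. For another class of examples, let $(z_n)$ be dense in the unit ball of a separable Banach space $Z$ and embed $Z'$ into $X=\ell_2$ by $y\mapsto(2^{-n}\langle y,z_n\rangle)_n$. The unit ball of $Z'$ becomes compact, so
\begin{equation}\label{eq:Z}
\varphi=\|\cdot\|_{Z'}^2\ \text{ on }Z',\qquad\varphi=\infty\ \text{ elsewhere}
\end{equation}
is a Young integrand. For $\sigma$-finite $\mu$ we have $L_\varphi=L_2(\mu;Z)^*$. If $Z$ does not contain $\ell_1$, then $Z''$ has cardinality at most $\cc$ by \cite{OR}, so $\varphi$ is tame. The James tree space thus gives a tame integrand with separable $X$ and non-separable fibre.

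Given $\Sigma\in\cA_\sigma$ and $W\in\cS(X)$, let $(B_\om\cap W)^\circ$ be the polar in $W'$. The set
\begin{equation}\label{eq:polar}
\{(\om,h)\in\Sigma\times W'\mid h\in(B_\om\cap W)^\circ\}
\end{equation}
is measurable, because it is defined by the inequalities $\langle h,b_k(\om)\rangle\le1$ for a dense sequence of measurable selections $b_k$ of $B_\om\cap W$.

\begin{lemma}\label{lem:wild}
Let $\varphi$ be wild. There are $F\in\cA_f$ with $\mu(F)>0$, $W\in\cS(X)$, $c>0$ and an $\cA\otimes\cB(\R)$-measurable map $e\colon F\times\R\to W$ such that $e(\om,s)\in B_\om$ and
\begin{equation}\label{eq:l1}
\Big|\sum_{i=1}^k a_i\,e(\om,s_i)\Big|_\om\ge c\sum_{i=1}^k|a_i|
\end{equation}
for all $\om\in F$, all real $a_i$ and all distinct real $s_i$.
\end{lemma}

\begin{proof}
Take $\Sigma$ and $W$ for which tameness fails. For rationals $\alpha<\beta$, let $G_{\alpha\beta}$ be the set of $(\om,(h_n),\kappa)\in\Sigma\times(W')^\N\times C(\Delta;W)$ such that $h_n\in(B_\om\cap W)^\circ$ for all $n$, $\kappa(\Delta)\subset B_\om$, and the shattering condition \eqref{eq:shatter} of the appendix holds. The conditions on $\kappa$ need only be tested on a countable dense subset of $\Delta$, so $G_{\alpha\beta}$ is measurable. By Lemma~\ref{lem:fibre}, the projections of these countably many sets cover every $\om\in\Sigma$ for which $W_\om$ contains $\ell_1(\cc)$. One of them therefore contains a set $F$ of finite positive measure. Select $\om\mapsto((h_n(\om)),\kappa_\om)$ measurably on $F$ and put $e(\om,s)=\kappa_\om(\tau(s))$, with the Borel map $\tau$ defined before Lemma~\ref{lem:fibre}. That lemma gives \eqref{eq:l1} with $c=(\beta-\alpha)/2$.
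\end{proof}

\section{Local operators}\label{sec:local}

Fix $F\in\cA_f$ and write $K=K(F)$. A real function on a metric space is \emph{barely continuous} if its restriction to each non-empty closed set has a point of continuity. We first derive this property from tameness and then use it to construct integrands.

\subsection{Points of continuity}

\begin{proposition}\label{prop:bare}
Let $\varphi$ be tame and let $\ell$ be a linear functional on $L_\varphi$ with $|\ell|\le N_F$. Then $\ell$ is barely continuous on $(K,d)$.
\end{proposition}

\begin{proof}
Suppose not, and let $D\subset K$ be the countable set given by Lemma~\ref{lem:cantor}. Choose $W\in\cS(X)$ containing the ranges of its elements. The elements of $\cl D$ are then $W$-valued a.e. Let $H$ be the convex set of functionals
$$
\hat h(u)=\int_F\langle h(\om),u(\om)\rangle\,d\mu,
$$
where $h\colon F\to W'$ is weak* measurable with $h(\om)\in(B_\om\cap W)^\circ$. For $u\in\cl D$ the integrand is bounded by $1$, so dominated convergence along a.e.\ convergent subsequences shows that $\hat h$ is continuous on $\cl D$.

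By the bipolar theorem, $|\cdot|_\om$ is the support function of $(B_\om\cap W)^\circ$ on $W$. Selecting almost maximizing functionals from \eqref{eq:polar}, we obtain
$$
\ell(u)\le N_F(u)=\sup_{\hat h\in H}\hat h(u)\qquad\text{for all }u\in\lin D.
$$
Separation in $\R^k$ now shows that, for $u_1,\dots,u_k\in D$, the vector $(\ell(u_i))_i$ lies in the closure of $\{(\hat h(u_i))_i\mid\hat h\in H\}$. By Lemma~\ref{lem:cantor}, there are $\hat h_n\in H$, a continuous map $\kappa\colon\Delta\to\cl D$ and $\alpha<\beta$ satisfying \eqref{eq:shatter}. Hence
\begin{equation}\label{eq:corr}
\int_\Delta\sigma_n\,\hat h_n(\kappa(\sigma))\,d\pi(\sigma)\ge\frac{\beta-\alpha}2\qquad\text{for all }n.
\end{equation}

We need a jointly measurable version of $\kappa$. Choose locally constant maps $\kappa_j\colon\Delta\to\cl D$ with $\sup_\sigma d(\kappa_j(\sigma),\kappa(\sigma))\le2^{-j}$, and represent their finitely many values by selections of $B_\om\cap W$. Let $q(\sigma,\om)=\lim_j\kappa_j(\sigma)(\om)$ where the limit exists, and $q(\sigma,\om)=0$ elsewhere. Then $q$ is jointly measurable, $q(\sigma,\om)\in B_\om\cap W$, and $q(\sigma,\cdot)=\kappa(\sigma)$ a.e.\ for each $\sigma$. By Fubini's theorem, the left-hand side of \eqref{eq:corr} equals $\int_Fa_n\,d\mu$, where
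$$
a_n(\om)=\int_\Delta\sigma_n\,\langle h_n(\om),q(\sigma,\om)\rangle\,d\pi(\sigma),\qquad|a_n|\le1.
$$
For a.e.\ $\om\in F$, tameness and Lemma~\ref{lem:fibre} show that every subsequence of $(h_n(\om))$ has a further subsequence converging pointwise on $B_\om\cap W$. For such $\om$, the uniformly bounded functions $\langle h_n(\om),q(\cdot,\om)\rangle$ form a relatively compact subset of $L_2(\pi)$. The coordinates $\sigma_n$ are orthonormal, so $a_n(\om)\to0$. Dominated convergence now contradicts \eqref{eq:corr}.
\end{proof}

Averaging against the coordinates $\sigma_n$ is the device behind the theorem of Maurey and Pisier that $L_2(\mu;Z)$ contains $\ell_1$ only if $Z$ does \cite{Pi}.

\subsection{Construction of an integrand}

A map $T\colon K\to L_\infty(F)$ is \emph{local} if $Tu=Tw$ a.e.\ on $\{u=w\}$ for all $u,w\in K$. The next result assumes neither linearity nor tameness.

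\begin{theorem}\label{thm:local}
Let $T\colon K\to L_\infty(F)$ be local with $|Tu|\le1$, and suppose that $\ell(u)=\int_FTu\,d\mu$ is barely continuous on $K$. Then there is a separably measurable $v\colon F\times X\to[-1,1]$ such that $Tu=v(\cdot,u(\cdot))$ a.e.\ on $F$ for every $u\in K$.
\end{theorem}

\begin{proof}
Fix $\e>0$. Call a separably measurable set $R\subset F\times X$ \emph{good} if there is a separably measurable $g\colon F\times X\to[-1,1]$ such that every $u\in K$ satisfies
$$
|Tu(\om)-g(\om,u(\om))|\le\e\quad\text{for a.e.\ }\om\text{ with }(\om,u(\om))\in R.
$$
It suffices to prove that $F\times X$ is good, for then we may take as $v$ the upper limit of functions $g$ belonging to $\e=1/n$.

A union of good sets is good provided that each $F\times W$, $W\in\cS(X)$, meets only countably many of them. Indeed, well-order the sets, use at each point of the union the function of the first set containing it, and use $0$ elsewhere. On any $F\times W$ only countably many sets take part, which gives both the measurability and the estimate.

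Let $(O_i)_{i\in I}$ be a $\sigma$-discrete base of the metric space $X$. Each separable set meets only countably many $O_i$. For each $i$ there is a measurable $A_i\subset F$ of maximal measure such that $A_i\times O_i$ is good, since countable unions of good sets are good. The set
$$
U=\bigcup_{i\in I}A_i\times O_i
$$
is then good and has open sections in $X$. It remains to show that each $u\in K$ satisfies $(\om,u(\om))\in U$ a.e.\ on $F$.

Suppose instead that $E=\{\om\in F\mid(\om,u(\om))\notin U\}$ has positive measure for some $u\in K$. Then
$$
C=\{w\in K\mid(\om,w(\om))\notin U\text{ for a.e.\ }\om\in E\}
$$
is non-empty, closed and stable under pasting. Let $u_0$ be a point of continuity of $\ell|_C$. For some $\delta>0$ we have $|\ell(w)-\ell(u_0)|\le\e\mu(E)/4$ on
$$
C_\delta=\{w\in C\mid\|w(\om)-u_0(\om)\|\le\delta\text{ a.e.}\}.
$$
Pasting $w\in C_\delta$ into $u_0$ on $\{Tw>Tu_0\}$, and separately on the complement of this set, gives $\int_F|Tw-Tu_0|\,d\mu\le\e\mu(E)/2$. The functions $|Tw-Tu_0|$, $w\in C_\delta$, are directed upward, again by pasting. Their least upper bound $r$ thus satisfies $\int_Fr\,d\mu\le\e\mu(E)/2$, and so $E\cap\{r\le\e\}$ has positive measure. The range of $u_0$ is covered by countably many $O_i$ of diameter at most $\delta$. For one of these,
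$$
A=E\cap\{r\le\e\}\cap u_0^{-1}(O_i)
$$
has positive measure.

The set $R=(A\times O_i)\setminus U$ is good with $g(\om,x)=Tu_0(\om)$. To see this, let $w\in K$ and paste $w$ into $u_0$ on $E_w=\{\om\mid(\om,w(\om))\in R\}$. The result lies in $C_\delta$, so locality gives $|Tw-Tu_0|\le r\le\e$ a.e.\ on $E_w$.

Consequently, the subset $(A\cup A_i)\times O_i$ of $R\cup U$ is good, and maximality yields $\mu(A\setminus A_i)=0$. But then $(\om,u_0(\om))\in A_i\times O_i\subset U$ for a.e.\ $\om\in A$, contrary to $u_0\in C$.
\end{proof}

Integrands for local operators that are continuous in measure were obtained by Ponosov (see \cite{Po} and the references there), and for lower semicontinuous local functionals by Buttazzo and Dal Maso \cite{BD}. Neither hypothesis is available for the functionals that occur here.

\section{Duality theory}\label{sec:dual}

We split off the absolutely continuous part of $L_\varphi^*$ and determine when it is represented by measurable integrands and when by $X'$-valued functions. We then turn to densities without measurability, and finally to reflexivity. The norm $\|\ell\|$ is always the operator norm.

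\subsection{Types of functionals}

Following Giner \cite{Gi} and Ruf \cite{Ruf}, we attach to $\ell\in L_\varphi^*$ and $u\in L_\varphi$ the additive set function $\nu_{\ell,u}(E)=\ell(u\chi_E)$. It belongs to the Banach lattice $\ba(\cA)$ and has total variation at most $\|\ell\|\|u\|_\varphi$. By the Radon--Nikodym theorem, the indefinite integrals of $L_1(\mu)$-functions form a closed ideal in $\ba(\cA)$, hence a projection band. We identify it with $L_1(\mu)$.

\begin{definition}
A functional $\ell\in L_\varphi^*$ is \emph{absolutely continuous} if $\nu_{\ell,u}\in L_1(\mu)$ for all $u$. We then write $T_\ell u$ for the density of $\nu_{\ell,u}$. It is \emph{singular} if each $\nu_{\ell,u}$ is lattice disjoint from $L_1(\mu)$. The two classes are denoted by $A_{\varphi^*}=A_{\varphi^*}(\mu)$ and $S_{\varphi^*}$.
\end{definition}

The first class is the one in \cite{Ruf}. The second combines the diffuse and the purely finitely additive functionals considered there. For $\ell\in A_{\varphi^*}$, the operator $T_\ell\colon L_\varphi\to L_1(\mu)$ is linear and bounded. It satisfies $T_\ell(gu)=gT_\ell u$ for simple, and hence for all bounded measurable, scalar $g$. In particular it is local. A linear functional with $|\ell|\le cN_F$ belongs to $A_{\varphi^*}$ and satisfies $|T_\ell u|\le c|u|_\om\chi_F$.

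Let $f\colon\Om\times X\to(-\infty,\infty]$ be integrally separably measurable. We let $\dom I_f$ consist of those $u\in L_\varphi$ for which some $f(u)\in L_1(\mu)$ agrees with $f(\cdot,u(\cdot))$ a.e.\ on every set in $\cA_{a\sigma}$. We put $I_f(u)=\int f(u)\,d\mu$ on this domain and $I_f=\infty$ elsewhere. For $f=\varphi$ this agrees with the earlier definition, in which the supremum is attained. We call $f$ \emph{proper} if $\dom I_f\ne\emptyset$. The domain is stable under pasting.

\begin{proposition}\label{prop:split}
We have $L_\varphi^*=A_{\varphi^*}\oplus S_{\varphi^*}$. If $\ell=\ell_a+\ell_s$ is the corresponding decomposition and $f$ is proper, then
\begin{gather}
I_f^*(\ell)=I_f^*(\ell_a)+\sup_{\dom I_f}\ell_s,\label{eq:split}\\
\|\ell\|=\inf_{\alpha>0}\alpha\big[1+I_\varphi^*(\ell/\alpha)\big]=\|\ell_a\|+\|\ell_s\|.\label{eq:norm}
\end{gather}
\end{proposition}

\begin{proof}
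The band projection $P$ onto $L_1(\mu)$ commutes with the band projections $\nu\mapsto\nu(\cdot\cap E)$. Hence $\ell_a(u)=(P\nu_{\ell,u})(\Om)$ satisfies $\nu_{\ell_a,u}=P\nu_{\ell,u}$, and the decomposition follows.

In \eqref{eq:split} only ``$\ge$'' needs proof. Let $u_1,u_2\in\dom I_f$, $z=u_2-u_1$ and $\e>0$. By disjointness there is $E\in\cA$ with
$$
\int_E\big(|T_{\ell_a}z|+|f(u_2)-f(u_1)|\big)\,d\mu+|\nu_{\ell_s,z}|(\Om\setminus E)<\e.
$$
Then $u=u_1+z\chi_E$ satisfies $\ell(u)-I_f(u)\ge\ell_a(u_1)-I_f(u_1)+\ell_s(u_2)-\e$.

In the first identity of \eqref{eq:norm}, ``$\le$'' is the Fenchel--Young inequality. The function $t\mapsto\sup\{\ell(u)\mid I_\varphi(u)\le t\}$ is finite, concave and non-decreasing on $[0,\infty)$, so it has a supergradient $\alpha_0\ge0$ at $t=1$. For $\alpha>\alpha_0$ this gives $\alpha I_\varphi^*(\ell/\alpha)\le\|\ell\|-\alpha_0$, and ``$\ge$'' follows. Inserting \eqref{eq:split} with $f=\varphi$ yields $\|\ell\|=\|\ell_a\|+\sup_{\dom I_\varphi}\ell_s$. Applied to $\ell_s$, this identifies the last term as $\|\ell_s\|$.
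\end{proof}

These arguments adapt those of \cite{Roc,Gi,Ruf}. Note also that $\|\ell\|\le1$ implies $I_\varphi^*(\ell)\le1$, because $\|u\|_\varphi\le1+I_\varphi(u)$.

\begin{lemma}\label{lem:m}
Let $f$ be proper and let $\ell\in A_{\varphi^*}$ satisfy $I_f^*(\ell)<\infty$. The functions $T_\ell u-f(u)$, $u\in\dom I_f$, are directed upward and have a least upper bound $m\in L_1(\mu)$ with $\int m\,d\mu=I_f^*(\ell)$. Every $u\in L_\varphi$ satisfies
\begin{equation}\label{eq:m}
T_\ell u\le f(\cdot,u(\cdot))+m\quad\text{a.e.\ on each }\Sigma\in\cA_\sigma.
\end{equation}
If $f=\varphi$, then we may take $0\le m<\infty$ everywhere, and
$$
p_\om(x)=\inf_{t>0}t\big[\varphi_\om(x/t)+m(\om)\big]
$$
is a seminorm on $X_\om$ with $p_\om\le\varphi_\om+m(\om)$ and $p_\om\le(1+m(\om))|\cdot|_\om$. Moreover, $|T_\ell u(\om)|\le p_\om(u(\om))$ a.e.\ for each $u\in L_\varphi$.
\end{lemma}

\begin{proof}
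Pasting shows that the family is directed, which gives $m$ and its integral. Let $u\in L_\varphi$ and let $E\in\cA_f$ be a set on which $f(\cdot,u(\cdot))$ is bounded. Pasting $u$ into an element of $\dom I_f$ on $E$ produces an element of $\dom I_f$. Thus \eqref{eq:m} holds a.e.\ on $E$, and countably many such sets cover $\Sigma\cap\{f(\cdot,u(\cdot))<\infty\}$.

Let $f=\varphi$. Taking $u=0$ shows $m\ge0$. The function $p_\om$ is even and positively homogeneous, and it is subadditive by convexity. The choices $t=1$ and $t=|x|_\om$ give the two upper bounds. Since $\varphi_\om(x/t)$ is non-increasing in $t$, the infimum may be restricted to rational $t$. The last assertion follows by applying \eqref{eq:m} to $\pm u/t$ on the $\sigma$-finite set $\{T_\ell u\ne0\}$.
\end{proof}

For wild integrands, the values of $T_\ell$ can be prescribed on large sets.

\begin{lemma}\label{lem:prescribe}
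Let $\varphi$ be wild and take $F$ and $e$ from Lemma~\ref{lem:wild}. Let $\gamma_j\colon F\to\R$ be a family of measurable functions, any two of which differ a.e., and let $t_j\in\{0,1\}$. Put $u_j=e(\cdot,\gamma_j(\cdot))\chi_F$. Then some $\ell\in A_{\varphi^*}$ satisfies $T_\ell u_j=t_j\chi_F$ for all $j$.
\end{lemma}

\begin{proof}
For finitely many simple functions $g_j$, the estimate \eqref{eq:l1} gives
$$
\Big|\sum_jt_j\int_Fg_j\,d\mu\Big|\le c^{-1}N_F\Big(\sum_jg_ju_j\Big).
$$
Hence $\sum_jg_ju_j\mapsto\sum_jt_j\int_Fg_j\,d\mu$ is well defined and has a linear extension $\ell$ to $L_\varphi$ with $|\ell|\le c^{-1}N_F$.
\end{proof}

\subsection{Representation results}

As in \cite{Ruf}, we accommodate arbitrary measures by families indexed by $\cA_\sigma$. For $\sigma$-finite $\mu$, such a family amounts to a single function.

\begin{definition}[linear integrand]
Two functions on $\Sigma\times X$ are \emph{equivalent} if, for each $W\in\cS(X)$, they agree on $\{\om\}\times W_\om$ for a.e.\ $\om\in\Sigma$. A \emph{linear integrand} is a family $v$ of separably measurable functions $v_\Sigma\colon\Sigma\times X\to\R$, $\Sigma\in\cA_\sigma$, such that
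\begin{enumerate}
\item for each $W\in\cS(X)$ and a.e.\ $\om\in\Sigma$, the restriction of $v_\Sigma(\om,\cdot)$ to $W_\om$ is linear and $|\cdot|_\om$-continuous;
\item $v_\Sigma$ and $v_{\Sigma'}$ are equivalent on $(\Sigma\cap\Sigma')\times X$.
\end{enumerate}
Families with equivalent members are identified. We say that $v$ \emph{represents} $\ell\in A_{\varphi^*}$ if $T_\ell u=v_\Sigma(\cdot,u(\cdot))$ a.e.\ on $\Sigma$ for all $u\in L_\varphi$ and $\Sigma\in\cA_\sigma$.
\end{definition}

In that case $\ell(u)=\int_\Sigma v_\Sigma(\om,u(\om))\,d\mu$ for every sufficiently large $\Sigma$. We put
$$
J(v)=\sup_{\Sigma\in\cA_\sigma,\,W\in\cS(X)}\int_\Sigma\sup_{x\in W_\om}\big[v_\Sigma(\om,x)-\varphi(\om,x)\big]\,d\mu.
$$
The inner supremum is measurable by the selection theorem. We let $V_{\varphi^*}=V_{\varphi^*}(\mu)$ be the space of linear integrands with
$$
\|v\|_V=\inf_{\alpha>0}\alpha\big[1+J(v/\alpha)\big]<\infty.
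$$

\begin{proposition}\label{prop:conj}
If $v$ represents $\ell\in A_{\varphi^*}$ and $f$ is proper, then
\begin{equation}\label{eq:conj}
I_f^*(\ell)=\lim_{(\Sigma,W)}\int_\Sigma\sup_{x\in W_\om}\big[v_\Sigma(\om,x)-f(\om,x)\big]\,d\mu,
\end{equation}
where $\cA_\sigma\times\cS(X)$ is directed by inclusion. In particular, $I_\varphi^*(\ell)=J(v)$ and $\|\ell\|=\|v\|_V$.
\end{proposition}

\begin{proof}
Let $u\in\dom I_f$. Suppose that $W$ contains the range of $u$ and that $T_\ell u$ and $f(u)$ vanish off $\Sigma$. Then the integrand in \eqref{eq:conj} is at least $T_\ell u-f(u)$ a.e., so the integral exists and is at least $\ell(u)-I_f(u)$. The lower limit is therefore at least $I_f^*(\ell)$. If this number is finite, then \eqref{eq:m} and Lemma~\ref{lem:test} bound the integrand by $m$, so the upper limit is at most $\int m\,d\mu=I_f^*(\ell)$. For $f=\varphi$ the net increases to $J(v)$. Now apply \eqref{eq:norm}.
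\end{proof}

\begin{theorem}\label{thm:main}
Let $\mu$ be any measure, $X$ any Banach space and $\varphi$ a Young integrand. Every $v\in V_{\varphi^*}$ represents a unique $\ell_v\in A_{\varphi^*}$, and $v\mapsto\ell_v$ is a linear isometric embedding. The following are equivalent:
\begin{enumerate}
\item $\varphi$ is tame;
\item the embedding is onto $A_{\varphi^*}$, so that $L_\varphi^*=V_{\varphi^*}\oplus_1S_{\varphi^*}$ isometrically;
\item for all $\ell\in A_{\varphi^*}$ and $F\in\cA_f$ there is a separably measurable $g\colon F\times X\to\R$, not necessarily linear in any sense, with $\ell(u)=\int_Fg(\om,u(\om))\,d\mu$ for all $u\in K(F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v\in V_{\varphi^*}$ and $I_\varphi(u)\le1$. By the definition of $J$ and evenness,
$$
\int_\Sigma|v_\Sigma(\om,u(\om))|\,d\mu\le\|v\|_V\qquad\text{for all }\Sigma\in\cA_\sigma.
$$
The supremum of these integrals is attained at some $\Sigma_0$. Hence $v_\Sigma(\cdot,u(\cdot))=0$ a.e.\ on $\Sigma\setminus\Sigma_0$ for every $\Sigma$. So there is a unique $Tu\in L_1(\mu)$ that agrees with $v_\Sigma(\cdot,u(\cdot))$ a.e.\ on each $\Sigma$. This defines a bounded linear operator on $L_\varphi$ with $T(u\chi_E)=\chi_ETu$. Thus $\ell_v(u)=\int Tu\,d\mu$ is the unique functional represented by $v$. The map $v\mapsto\ell_v$ is linear, and it is isometric by Proposition~\ref{prop:conj}. It is injective by Lemma~\ref{lem:test}, applied to $|v_\Sigma-v_\Sigma'|$.

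a) $\Rightarrow$ b): Let $\ell\in A_{\varphi^*}$ with $\|\ell\|\le1$, and take $m$ from Lemma~\ref{lem:m} for $f=\varphi$. For $F\in\cA_f$ put $\ell_F(u)=\ell((1+m)^{-1}\chi_Fu)$. Then
$$
T_{\ell_F}u=(1+m)^{-1}\chi_FT_\ell u,\qquad|T_{\ell_F}u|\le|u|_\om\chi_F,
$$
so $|\ell_F|\le N_F$. By Proposition~\ref{prop:bare} and Theorem~\ref{thm:local}, there is a separably measurable $g$ with $T_{\ell_F}u=g(\cdot,u(\cdot))$ a.e.\ on $F$ for all $u\in K(F)$. Define
$$
v_F(\om,x)=(1+m(\om))\,(1+|x|_\om)\;g\Big(\om,\frac{x}{1+|x|_\om}\Big)\quad\text{for }x\in X_\om,
$$
and $v_F(\om,x)=0$ otherwise. This function is separably measurable. For $u\in L_\varphi$, the function $(1+|u|_\om)^{-1}\chi_Fu$ belongs to $K(F)$. Since $T_\ell$ commutes with bounded scalar multipliers, it follows that $v_F(\cdot,u(\cdot))=T_\ell u$ a.e.\ on $F$.

For $\Sigma\in\cA_\sigma$, assemble $v_\Sigma$ from such functions along a countable partition into sets of finite measure. Apply Lemma~\ref{lem:test} to
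$$
|v_\Sigma(\om,x+y)-v_\Sigma(\om,x)-v_\Sigma(\om,y)|\quad\text{and}\quad|v_\Sigma(\om,x)|-(1+m(\om))|x|_\om.
$$
For each $W$ and a.e.\ $\om\in\Sigma$, this shows that $v_\Sigma(\om,\cdot)$ is additive and continuous on $W_\om$, hence linear there. The same lemma, applied to $|v_\Sigma-v_{\Sigma'}|$ on $\Sigma\cap\Sigma'$, gives the consistency of the family. Thus $v$ is a linear integrand representing $\ell$, and $v\in V_{\varphi^*}$ by Proposition~\ref{prop:conj}. The isometric decomposition follows from Proposition~\ref{prop:split}.

b) $\Rightarrow$ c): Take $g=v_F$.

c) $\Rightarrow$ a): Suppose that $\varphi$ is wild, and let $Z\subset\R$ be a non-Borel set. Apply Lemma~\ref{lem:prescribe} to the constant functions $\gamma_s=s$ and the numbers $t_s=\chi_Z(s)$, $s\in\R$. For the resulting functional, c) gives
$$
\mu(F)\chi_Z(s)=\int_Fg(\om,e(\om,s))\,d\mu(\om).
$$
The integrand is $\cA\otimes\cB(\R)$-measurable, so the right-hand side is a Borel function of $s$. This is a contradiction.
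\end{proof}

For the autonomous integrand \eqref{eq:Z}, with Lebesgue measure and $Z$ not containing $\ell_1$, the existence of a representation can also be deduced from \cite{OR}, \cite{Pi} and Talagrand's work on weak Cauchy sequences \cite{Ta}. That route uses a fixed separable predual of the fibre. The fibres in Theorem~\ref{thm:main} vary with $\om$ and need not be dual spaces.

The formulas of \cite[Thm.~6.6]{Ruf} for conjugates and subdifferentials now extend as follows.

\begin{corollary}
Let $\varphi$ be tame, $f$ proper and $\ell=\ell_v+\ell_s\in L_\varphi^*$. Then $I_f^*(\ell)$ is the sum of the right-hand side of \eqref{eq:conj} and $\sup_{\dom I_f}\ell_s$. For $u\in\dom I_f$, we have $\ell\in\partial I_f(u)$ if and only if $u$ maximizes $\ell_s$ on $\dom I_f$ and, for all $\Sigma\in\cA_\sigma$, all $W\in\cS(X)$ and a.e.\ $\om\in\Sigma$,
$$
f(\om,x)\ge f(\om,u(\om))+v_\Sigma(\om,x)-v_\Sigma(\om,u(\om))\qquad\text{for all }x\in W_\om.
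$$
\end{corollary}

\begin{proof}
The first claim combines \eqref{eq:split} and \eqref{eq:conj}. By \eqref{eq:split}, the equality $I_f^*(\ell)=\ell(u)-I_f(u)$ holds exactly when $u$ maximizes $\ell_s$ on $\dom I_f$ and $\ell_v\in\partial I_f(u)$. The latter forces $m=T_{\ell_v}u-f(u)$ in Lemma~\ref{lem:m}, and the pointwise inequality follows from \eqref{eq:m} and Lemma~\ref{lem:test}. Conversely, integrating that inequality gives $\ell_v\in\partial I_f(u)$.
\end{proof}

Next we determine when functions with values in $X'$ are enough.

\begin{theorem}\label{thm:closed}
The following are equivalent:
\begin{enumerate}
\item for all $\Sigma\in\cA_\sigma$ and $W\in\cS(X)$, the space $W_\om$ is closed in $X$ for a.e.\ $\om\in\Sigma$;
\item for all $\ell\in A_{\varphi^*}$ and $\Sigma\in\cA_\sigma$, there is a weak* measurable $w\colon\Sigma\to X'$ with $T_\ell u=\langle w,u\rangle$ a.e.\ on $\Sigma$ for every $u\in L_\varphi$.
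\end{enumerate}
\end{theorem}

\begin{proof}
By the open mapping theorem, $W_\om$ is closed exactly when $|\cdot|_\om$ and $\|\cdot\|$ are equivalent on it.

a) $\Rightarrow$ b): We may assume $\Sigma=F\in\cA_f$ and $\|\ell\|\le1$. Let $b$ be the essential supremum on $F$ of the family of functions $|u(\om)|_\om/\|u(\om)\|$, $u\in L_\varphi$, where $0/0=0$. It is the supremum of a countable subfamily, and the corresponding functions $u$ take values in a single $W\in\cS(X)$. Hence $b<\infty$ a.e. With $\gamma=(1+m)(1+b)$, Lemma~\ref{lem:m} gives $|T_\ell u|\le\gamma\|u\|$ a.e.\ on $F$.

Consider $u\mapsto\int_F\gamma^{-1}T_\ell u\,d\mu$ on the Bochner integrable elements of $L_\varphi$ that vanish off $F$. By the Hahn--Banach theorem it extends continuously to $L_1(F;X)$. Every continuous linear functional on that space is given by integration against a weak* measurable $w_0\colon F\to X'$, see \cite[Ch.~VII]{IT}. Testing with $u\chi_E$ for $E\subset F\cap\{\|u\|\le n\}$ shows that $w=\gamma w_0$ is as required.

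b) $\Rightarrow$ a): If a) fails, the selection theorem gives $F\in\cA_f$ of positive measure and $u_k\in K(F)$ with $|u_k(\om)|_\om=1$ and $\|u_k(\om)\|\le4^{-k}$ on $F$. Choose linear functionals $\ell_k$ with $|\ell_k|\le N_F$ and $\ell_k(u_k)=\mu(F)$. Then $|T_{\ell_j}u_k|\le1$ and $T_{\ell_k}u_k=1$ a.e.\ on $F$. Choose measurable signs $s_k\colon\Om\to\{-1,1\}$ recursively so that $s_k\sum_{j<k}3^{-j}s_jT_{\ell_j}u_k\ge0$. The functional $\ell(u)=\sum_j3^{-j}\ell_j(s_ju)$ belongs to $A_{\varphi^*}$ and satisfies
$$
|T_\ell u_k|\ge3^{-k}-\sum_{j>k}3^{-j}=\tfrac12\,3^{-k}\quad\text{a.e.\ on }F.
$$
A function $w$ as in b) would satisfy $\|w(\om)\|\ge\frac12(4/3)^k$ for all $k$ and a.e.\ $\om\in F$, which is impossible.
\end{proof}

Continuity at the origin gives $W_\om=W$. So Theorems \ref{thm:main} and \ref{thm:closed} contain the identity $A_{\varphi^*}=V_{\varphi^*}$ of \cite[Thm.~6.4]{Ruf}, without its restriction on atoms.

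\subsection{Densities without measurability}

For wild integrands, Theorem~\ref{thm:main} leaves open the possibility of a representation that is not jointly measurable.

\begin{definition}[density]
A \emph{density} of $\ell\in A_{\varphi^*}$ on $Q\subset L_\varphi$ is any map $\om\mapsto w(\om)\in X_\om'$ such that, for each $u\in Q$, we have $\langle w(\om),u(\om)\rangle=T_\ell u(\om)$ a.e.\ on every $\sigma$-finite set.
\end{definition}

We write $\varphi_\om^*$ for the conjugate of $\varphi_\om$ on $X_\om'$. The following description of $A_{\varphi^*}$ holds for every Young integrand. Its hypothesis on $\ell$ can always be met by scaling.

\begin{theorem}\label{thm:dens}
Let $\lambda$ be an uncountable cardinal such that every union of fewer than $\lambda$ null sets is null, for instance $\lambda=\aleph_1$. Let $\ell\in A_{\varphi^*}$ with $I_\varphi^*(\ell)<\infty$. On each $Q\subset L_\varphi$ of cardinality at most $\lambda$, the functional $\ell$ has a density $w$ for which $\om\mapsto\varphi_\om^*(w(\om))$ is measurable and
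$$
I_\varphi^*(\ell)=\int\varphi_\om^*(w(\om))\,d\mu.
$$
\end{theorem}

\begin{proof}
Take $m$ and $p_\om$ from Lemma~\ref{lem:m}. Enlarge $Q$ by a sequence $z_n\in\dom I_\varphi$ with $T_\ell z_n-\varphi(z_n)\uparrow m$. Write $Q=\{u_\xi\mid\xi<\lambda\}$ and fix representatives of all $u_\xi$ and $T_\ell u_\xi$. Let $N_\xi$ be the set of $\om$ at which
\begin{equation}\label{eq:dom}
\Big|\sum_\eta a_\eta T_\ell u_\eta(\om)\Big|\le p_\om\Big(\sum_\eta a_\eta u_\eta(\om)\Big)
\end{equation}
fails for some finite rational combination with indices $\eta\le\xi$. There are fewer than $\lambda$ such combinations, so $N_\xi$ is null. The sets $N_\xi$ increase with $\xi$.

Fix $\om$ and let $\Xi=\{\xi\mid\om\notin N_\xi,\ u_\xi(\om)\in X_\om\}$. Then \eqref{eq:dom} holds for all finite rational combinations with indices in $\Xi$, and by continuity for real ones. By the Hahn--Banach theorem, the assignment $u_\xi(\om)\mapsto T_\ell u_\xi(\om)$, $\xi\in\Xi$, extends to a linear functional $w(\om)\le p_\om$ on $X_\om$. The bounds on $p_\om$ give $w(\om)\in X_\om'$ and $0\le\varphi_\om^*(w(\om))\le m(\om)$. By construction $w$ is a density on $Q$. Testing with the $z_n$ gives $\varphi_\om^*(w(\om))\ge m(\om)$ a.e.\ on the $\sigma$-finite set $\{m>0\}$. Hence $\varphi_\om^*(w(\om))=m(\om)$ a.e.
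\end{proof}

Let $\non(\mathcal N)$ be the least cardinality of a subset of $\R$ that is not Lebesgue null, and $\cov(\mathcal N)$ the least number of null sets covering $\R$. The continuum hypothesis and the inequality $\non(\mathcal N)<\cov(\mathcal N)$ are each consistent relative to ZFC. The latter holds in the random real model \cite{BJ}.

\begin{theorem}\label{thm:indep}
Let $X$ be separable and consider the statement
\begin{equation}
\text{every }\ell\in A_{\varphi^*}\text{ has a density on all of }L_\varphi.\tag{D}
\end{equation}
It holds whenever $\varphi$ is tame. For every wild $\varphi$:
\begin{enumerate}
\item if $\mu$ is Lebesgue measure on $(0,1)$ and $\cc=\aleph_1$, then \textnormal{(D)} holds;
\item if $\mu$ is Lebesgue measure on $(0,1)$ and $\non(\mathcal N)<\cov(\mathcal N)$, then \textnormal{(D)} fails;
\item if $\mu$ is the completed product of Lebesgue measures on $[0,1]^\Gamma$, where $|\Gamma|\ge\aleph_2$, then \textnormal{(D)} fails.
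\end{enumerate}
\end{theorem}

\begin{proof}
The tame case follows from Theorem~\ref{thm:main} with $W=X$. For non-$\sigma$-finite $\mu$, note that $T_\ell u$ may be nonzero on sets that are not contained in a common $\sigma$-finite set; in this one assertion a density is therefore to be understood separately on each $\Sigma\in\cA_\sigma$, like a linear integrand. The measures in a)--c) are finite, so the distinction does not arise there.

Ad a): Each element of $L_\varphi$ has a Borel representative, so $|L_\varphi|\le\cc$. Apply Theorem~\ref{thm:dens} with $Q=L_\varphi$.

Ad b): Apply Lemma~\ref{lem:prescribe}, assigning the value $1$ to the constant functions $a\in\R$ and the value $0$ to the functions $\om\mapsto\om+b$, $b\in\R$. If the resulting functional had a density $w$, then all the sets
\begin{align*}
P_a&=\{\om\in F\mid\langle w(\om),e(\om,a)\rangle\ne1\},\\
M_b&=\{\om\in F\mid\langle w(\om),e(\om,\om+b)\rangle\ne0\}
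\end{align*}
would be null. Take a non-null set $Z_0$ of cardinality $\non(\mathcal N)$ and put $Z=Z_0+\Q$. Then $Z$ meets every measurable set $E$ of positive measure, because $E+\Q$ is conull. Since $|Z|<\cov(\mathcal N)$, there is $b\notin\bigcup_{a\in Z}(a-P_a)$. Choose $a\in Z\cap(b+(F\setminus M_b))$. The point $\om=a-b$ lies in $F\setminus(P_a\cup M_b)$, so $\langle w(\om),e(\om,a)\rangle$ equals both $1$ and $0$.

Ad c): Take $F$ and $e$ from Lemma~\ref{lem:wild}. After removing a null set, we may assume that $F$ depends on countably many coordinates. Among the other coordinates choose disjoint sets $\Gamma_0$ and $\Gamma_1$ of cardinalities $\aleph_1$ and $\aleph_2$. Apply Lemma~\ref{lem:prescribe} to the functions $\gamma_i(\om)=\om_i$, with $t_i=0$ on $\Gamma_0$ and $t_i=1$ on $\Gamma_1$. Suppose that the resulting functional has a density $w$. For each $i$ there is then a set $F_i\subset F$ of full measure in $F$, depending on a countable set $C_i$ of coordinates, such that
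$$
\langle w(\om),e(\om,\om_i)\rangle=t_i\qquad\text{for all }\om\in F_i.
$$
Choose $j\in\Gamma_1\setminus\bigcup_{i\in\Gamma_0}C_i$ and then $i\in\Gamma_0\setminus C_j$. The map $\theta$ exchanging the coordinates $i$ and $j$ preserves $\mu$ and $F$. Hence there is $\om\in F_i$ with $\theta\om\in F_j$. Let $\om'$ arise from $\om$ by replacing its $j$-th coordinate with $\om_i$. It differs from $\om$ only at $j\notin C_i$, and from $\theta\om$ only at $i\notin C_j$. Thus $\om'\in F_i\cap F_j$ and $\om_i'=\om_j'$, which gives the contradiction $t_i=t_j$.
\end{proof}

The functional in b) can be explicit. Let $X=L_2(\R,e^{-|y|}dy)$ and $\varphi(x)=(\|x\|_\infty+|Dx|(\R))^2$, where $|Dx|(\R)$ is the total variation. Put
$$
\ell(u)=\text{the sum of the jumps of the function }\int_0^1u(\om)\,d\om.
$$
Then $|\ell|\le N_{(0,1)}$. We have $T_\ell u=1$ for $u(\om)=\chi_{(a,\infty)}$, and $T_\ell u=0$ for $u(\om)=\chi_{(\om+b,\infty)}$, since the integral of the latter curve over any measurable set is a continuous function. The proofs of a) and b) show that ZFC does not decide whether this $\ell$ has a density.

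The proof of Theorem~\ref{thm:dens} follows Sierpi\'nski's classical pattern of an increasing transfinite family of null sets. The choice of $a$ and $b$ above is the cardinal argument known from strong Fubini theorems, see \cite{Sh}. A related independence phenomenon is known for sup-measurable functions of two real variables \cite{RS}.

\subsection{Reflexivity}

We assume here that $\mu$ is semifinite, that is, each set of positive measure has a subset of finite positive measure. For $\theta>0$, call a bounded sequence $(x_n)$ a \emph{$\theta$-sequence} if
$$
\dist\big(\co\{x_1,\dots,x_n\},\co\{x_k\mid k>n\}\big)\ge\theta\qquad\text{for all }n.
$$
By James \cite{Ja}, a reflexive space contains no $\theta$-sequence, while the unit ball of a non-reflexive Banach space contains a $\frac12$-sequence. We also use the following criterion \cite{DRS}. For a finite measure $\nu$, a bounded, uniformly integrable sequence in $L_1(\nu;X)$ is relatively weakly compact if its values at almost every point form a relatively weakly compact set.

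\begin{theorem}\label{thm:refl}
Let $\mu$ be semifinite. The space $L_\varphi$ is reflexive if and only if the following three conditions hold:
\begin{enumerate}
\item for all $\Sigma\in\cA_\sigma$ and $W\in\cS(X)$, the space $W_\om$ is reflexive for a.e.\ $\om\in\Sigma$;
\item $\|u\chi_{E_n}\|_\varphi\to0$ for all $u\in L_\varphi$ and all measurable $E_n\downarrow\emptyset$;
\item $\|v\chi_{E_n}\|_V\to0$ for all $v\in V_{\varphi^*}$ and all measurable $E_n\downarrow\emptyset$.
\end{enumerate}
In this case $L_\varphi^*=V_{\varphi^*}$.
\end{theorem}

\begin{proof}
$\Longrightarrow$: Being a $\frac12$-sequence in the unit ball of $W_\om$ is a measurable condition on $(\om,(x_n))\in\Sigma\times W^\N$, as rational convex combinations suffice. If a) fails, we can thus select $u_n\in K(F)$, with $\mu(F)>0$, whose values form such a sequence at each $\om\in F$. By \eqref{eq:emb}, $(u_n)$ is a $\theta$-sequence in $L_\varphi$ for $\theta=\mu(F)/(2+2\mu(F))$, which contradicts reflexivity.

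For b), let $z$ be a weak cluster point of $(u\chi_{E_n})$. Then $z=z\chi_{E_k}$ for all $k$, so $z=0$. By Mazur's theorem, finite convex combinations $y$ of the $u\chi_{E_n}$ have arbitrarily small norm. Since $u\chi_{E_n}=y\chi_{E_n}$ for large $n$, b) follows. For c), a weak cluster point $\ell$ of the functionals $\ell_v(\cdot\,\chi_{E_n})$ satisfies $\ell(u)=\ell(u\chi_{E_k})$ for all $k$. So $\ell=0$ by b), and the same convexity argument applies.

$\Longleftarrow$: Let $u\in L_\varphi$. A disjoint family of sets $F\subset\{u\ne0\}$ of finite positive measure is countable. Otherwise infinitely many of them would satisfy $\|u\chi_F\|_\varphi>\delta$ for one $\delta>0$, and the tail unions of such a sequence would violate b). By semifiniteness, $\{u\ne0\}$ is $\sigma$-finite. For $\ell\in L_\varphi^*$, the set function $\nu_{\ell,u}$ is countably additive by b), vanishes on null sets and is carried by $\{u\ne0\}$. Hence $L_\varphi^*=A_{\varphi^*}$. Since a) implies tameness, Theorem~\ref{thm:main} gives $L_\varphi^*=V_{\varphi^*}$.

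Let $(u_n)$ be a sequence in the unit ball of $L_\varphi$. Its members vanish off some $\Sigma\in\cA_\sigma$ and take values in some $W\in\cS(X)$. Choose an integrable $\rho\colon\Sigma\to(0,1]$. The functions $|u_n|_\om$ are bounded in $L_1(\rho\mu)$. By Koml\'os' theorem, their Ces\`aro means along some subsequence converge a.e.\ to a finite limit. Let $y_n$ be the average of the terms numbered $n+1,\dots,2n$ in the corresponding subsequence of $(u_n)$. Then $r(\om)=\sup_n|y_n(\om)|_\om$ is finite a.e., and so is $R(\om)=\sup_n\|y_n(\om)\|$.

By a), the set $r(\om)(B_\om\cap W)$ is weakly compact in $W_\om$ for a.e.\ $\om$. It is therefore weakly compact in $X$, and the two weak topologies agree on it. Apply the compactness criterion with $\nu=\rho(1+R)^{-1}\mu$, followed by Mazur's theorem. We obtain $z_n\in\co\{y_k\mid k\ge n\}$ converging a.e.\ in the norm of $X$ to some $z$. Fatou's lemma gives $I_\varphi(z)\le1$. Moreover, $z_n(\om)\to z(\om)$ weakly in $W_\om$ for a.e.\ $\om\in\Sigma$.

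For $v\in V_{\varphi^*}$ it follows that $T_{\ell_v}(z_n-z)\to0$ a.e. Given $\e>0$, the sets $E_k=\{\om\in\Sigma\mid\sup_{n\ge k}|T_{\ell_v}(z_n-z)|>\e\rho\}$ decrease to a null set, and
$$
|\ell_v(z_n-z)|\le\e\int_\Sigma\rho\,d\mu+2\|v\chi_{E_k}\|_V\qquad\text{for }n\ge k.
$$
By c), $z_n\to z$ weakly in $L_\varphi$. Thus $z$ lies in the closed convex hull of every tail of $(u_n)$, so $(u_n)$ is not a $\frac12$-sequence. Hence $L_\varphi$ is reflexive.
\end{proof}

By dominated convergence, b) holds if $I_\varphi$ is finite on $L_\varphi$. Likewise c) holds if $J$ is finite on $V_{\varphi^*}$, because Lemma~\ref{lem:m} gives $m_t\in L_1(\mu)$ with $\|v\chi_E\|_V\le t^{-1}(1+\int_Em_t\,d\mu)$ for each $t>0$.

The criterion \cite[Thm.~6.5]{Ruf} assumes that $X$ is reflexive and that $\varphi$ and $\varphi^*$ are real-valued, dualizable Orlicz integrands. None of this is assumed in Theorem~\ref{thm:refl}. For $L_p$-sections of separable bundles and for direct integrals, the equivalence with reflexivity of the fibres is proved in \cite{LPV} and \cite{HLR}.

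\appendix

\section{Functions of the first Baire class}

The two lemmas below belong to the theory developed in \cite{OR,Ros,BFT}; see \cite{GT} for the second. We claim no novelty for them and prove them in the form used above.

A set $H$ of continuous real functions on a metric space $P$ \emph{shatters} $P$ if there are $h_n\in H$, a continuous map $\kappa\colon\Delta\to P$ and rationals $\alpha<\beta$ such that, for all $n$ and $\sigma$,
\begin{equation}\label{eq:shatter}
h_n(\kappa(\sigma))\le\alpha\ \text{ if }\sigma_n=-1,\qquad h_n(\kappa(\sigma))\ge\beta\ \text{ if }\sigma_n=1.
\end{equation}

\begin{lemma}\label{lem:cantor}
Let $P$ be a complete metric space and suppose that $g\colon P\to\R$ is not barely continuous. There is a non-empty countable set $D\subset P$ with the following property: if $H$ is a set of continuous functions on $\cl D$ and $g|_D$ lies in the pointwise closure of $H|_D$, then $H$ shatters $\cl D$.
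\end{lemma}

\begin{proof}
Let $C\ne\emptyset$ be closed with $g|_C$ nowhere continuous. The closed sets $\cl(C\cap\{g<\alpha\})\cap\cl(C\cap\{g>\beta\})$, for rationals $\alpha<\beta$, cover $C$. By Baire's category theorem, one of them contains a non-empty relatively open $U\subset C$. Both $U\cap\{g<\alpha\}$ and $U\cap\{g>\beta\}$ are dense in $U$. Start with one point of $U$ and repeatedly add, for each point already chosen, a sequence from each of these two sets converging to it. This produces a countable set $D$ in which $D\cap\{g<\alpha\}$ and $D\cap\{g>\beta\}$ are dense.

Given $H$, we construct non-empty relatively open sets $U_s\subset\cl D$ for finite sequences $s$ of signs, starting from $U_\emptyset=\cl D$. Suppose the sets of level $n-1$ are given. In each $U_s$ pick $x_s^-,x_s^+\in D$ with $g(x_s^-)<\alpha$ and $g(x_s^+)>\beta$. Some $h_n\in H$ satisfies the same finitely many strict inequalities. Choose neighbourhoods $U_{s,\pm1}$ of $x_s^\pm$, of diameter at most $2^{-n}$ and with closures in $U_s$, on which the respective inequality for $h_n$ persists. Let $\kappa(\sigma)$ be the unique point of $\bigcap_nU_{\sigma_1,\dots,\sigma_n}$. Then $\kappa$ is continuous and \eqref{eq:shatter} holds.
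\end{proof}

Enumerate the finite unions of open intervals with rational endpoints as $(G_n)$. Define the Borel map $\tau\colon\R\to\Delta$ by letting $\tau(s)_n=1$ exactly when $s\in G_n$.

\begin{lemma}\label{lem:fibre}
Let $B$ be a closed, bounded, absolutely convex subset of a separable Banach space $W$. Let $(Y,|\cdot|)$ be the Banach space with unit ball $B$, and let $B^\circ\subset W'$ be the polar.
\begin{enumerate}
\item If $B^\circ$ shatters $B$ as in \eqref{eq:shatter}, then
$$
\Big|\sum_ia_i\,\kappa(\tau(s_i))\Big|\ge\frac{\beta-\alpha}2\sum_i|a_i|
$$
for finitely many real $a_i$ and distinct real $s_i$. In particular, $Y$ contains $\ell_1(\cc)$.
\item Otherwise $Y$ does not contain $\ell_1(\cc)$, and every sequence in $B^\circ$ has a subsequence converging pointwise on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad a): We may assume $a_i\ne0$. There are $n$ and $k$ with $\tau(s_i)_n=\operatorname{sgn}a_i=-\tau(s_i)_k$ for all $i$. The functional $h_n-h_k$ has norm at most $2$ on $Y$, and its value at $\sum_ia_i\kappa(\tau(s_i))$ is at least $(\beta-\alpha)\sum_i|a_i|$.

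Ad b): By the bipolar theorem, the restrictions of the elements of $B^\circ$ are weak* dense in the unit ball of $Y'$. By Lemma~\ref{lem:cantor}, each element of that ball is therefore barely continuous on the Polish space $B\subset W$. By Baire's characterization theorem, it is of the first Baire class there. Hence $|Y'|\le\cc$, whereas a copy of $\ell_1(\cc)$ would give $|Y'|\ge2^{\cc}$. Moreover, $B^\circ$ is relatively compact for pointwise convergence in the space of first class functions on $B$. On a Polish space, every such set is relatively sequentially compact by Rosenthal's theorem \cite{Ros}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} T.~Bartoszy\'nski and H.~Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{BFT} J.~Bourgain, D.~H. Fremlin and M.~Talagrand, \emph{Pointwise compact sets of Baire-measurable functions}, Amer. J. Math. 100 (1978), 845--886.

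\bibitem{BD} G.~Buttazzo and G.~Dal Maso, \emph{On Nemyckii operators and integral representation of local functionals}, Rend. Mat. (7) 3 (1983), 491--509.

\bibitem{CV} C.~Castaing and M.~Valadier, \emph{Convex Analysis and Measurable Multifunctions}, Lecture Notes in Math. 580, Springer, 1977.

\bibitem{DRS} J.~Diestel, W.~M. Ruess and W.~Schachermayer, \emph{Weak compactness in $L^1(\mu,X)$}, Proc. Amer. Math. Soc. 118 (1993), 447--453.

\bibitem{GLP} N.~Gigli, D.~Lu\v{c}i\'c and E.~Pasqualetto, \emph{Duals and pullbacks of normed modules}, arXiv:2207.04972.

\bibitem{Gi} E.~Giner, \emph{Espaces int\'egraux de type Orlicz}, thesis, 1977 (cited after \cite{Ruf}).

\bibitem{GT} G.~Godefroy and M.~Talagrand, \emph{Espaces de Banach repr\'esentables}, Israel J. Math. 41 (1982), 321--330.

\bibitem{HLR} R.~Haydon, M.~Levy and Y.~Raynaud, \emph{Randomly Normed Spaces}, Hermann, 1991.

\bibitem{IT} A.~Ionescu Tulcea and C.~Ionescu Tulcea, \emph{Topics in the Theory of Lifting}, Springer, 1969.

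\bibitem{Ja} R.~C. James, \emph{Weak compactness and reflexivity}, Israel J. Math. 2 (1964), 101--119.

\bibitem{Ko} A.~Kozek, \emph{Orlicz spaces of functions with values in Banach spaces}, Comment. Math. Prace Mat. 19 (1977), 259--288.

\bibitem{LPV} M.~Lu\v{c}i\'c, E.~Pasqualetto and I.~Vojnovi\'c, \emph{On the reflexivity properties of Banach bundles and Banach modules}, arXiv:2205.11608.

\bibitem{OR} E.~Odell and H.~P. Rosenthal, \emph{A double-dual characterization of separable Banach spaces containing $\ell^1$}, Israel J. Math. 20 (1975), 375--384.

\bibitem{Pi} G.~Pisier, \emph{Une propri\'et\'e de stabilit\'e de la classe des espaces ne contenant pas $\ell^1$}, C. R. Acad. Sci. Paris S\'er. A 286 (1978), 747--749.

\bibitem{Po} A.~Ponosov, \emph{A fixed-point theorem for local operators with applications to stochastic equations}, arXiv:2208.00674.

\bibitem{Roc} R.~T. Rockafellar, \emph{Integrals which are convex functionals, II}, Pacific J. Math. 39 (1971), 439--469.

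\bibitem{Ros} H.~P. Rosenthal, \emph{Point-wise compact subsets of the first Baire class}, Amer. J. Math. 99 (1977), 362--378.

\bibitem{RS} A.~Ros{\l}anowski and S.~Shelah, \emph{Measured creatures}, Israel J. Math. 151 (2006), 61--110.

\bibitem{Ruf} T.~Ruf, \emph{Non-separably valued Orlicz spaces I}, arXiv:2204.12282.

\bibitem{Ruf2} T.~Ruf, \emph{Orlicz-type Function Spaces and Generalized Gradient Flows with Degenerate Dissipation Potentials in Non-Reflexive Banach Spaces: Theory and Application}, dissertation, Universit\"at Augsburg, 2024, arXiv:2401.17440.

\bibitem{Sh} J.~Shipman, \emph{Cardinal conditions for strong Fubini theorems}, Trans. Amer. Math. Soc. 321 (1990), 465--481.

\bibitem{Ta} M.~Talagrand, \emph{Weak Cauchy sequences in $L^1(E)$}, Amer. J. Math. 106 (1984), 703--724.

\end{thebibliography}

\end{document}
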